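\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nt}{\noindent}
\newcommand{\bs}{\medskip}
\newcommand{\ms}{\smallskip}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title{Shortest Vanishing Sums of Powers Modulo an Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $q$ and $e$, let $m(q,e)$ be the least number of powers of $q$
whose sum is divisible by $e$. It is a multiple of $e_1=\gcd(e,q-1)$, and
Jacob and K\"ulshammer have conjectured that $m(q,e)/e_1$ grows at most
linearly with $k=\log e/\log(e_1+1)$. We disprove the conjecture and find
the true rate of growth. The maximal order of $\log\,(m(q,e)/e_1)$ is
$\sqrt{k\log k}$ in terms of $k$, and
$(\frac23\log e\,\log\log e)^{1/3}$ in terms of $e$. For $e$ below a fixed
nonintegral power of a large $e_1$, the best bound on $m(q,e)/e_1$ is
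determined exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $q,e\geq 2$ be coprime integers. A congruence
$q^{a_1}+\cdots+q^{a_n}\equiv 0\pmod e$, with repeated exponents allowed,
will be called a {\it vanishing sum} of powers of $q$. Borrowing the
language used in [LL] for complex roots of unity, we call $n$ its
{\it weight}. Our subject is the least positive weight $m=m(q,e)$. Since
carrying only lowers the number of terms, $m$ is also the least digit sum,
in base $q$, of a positive multiple of $e$. This number occurs in the work
of Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer [BHHK], where it controls
an upper bound for the Loewy length of certain fixpoint algebras.

\bs
Put $e_1=\gcd(e,q-1)$. Reduction modulo $e_1$ shows that $e_1$ divides every
weight, so the quantity to be estimated is the integer
$$ t=t(q,e):=m(q,e)/e_1. $$
The standard example is $e=q^k-1$. Here $e_1=q-1$, $\,e=(e_1+1)^k-1$, and
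$t=k$. Jacob and K\"ulshammer [JK] conjectured that $t$ never grows faster
than it does in this example.\footnote{The conjecture is quoted from memory.
Its exact normalization is immaterial here: by (1.5)(2), it remains false if
the conclusion is weakened to $t\leq Ck^C$ for any constant $C$.}

\bs
\nt {\bf Conjecture 1.1.} {\it If $k$ is a positive integer with
$e<(e_1+1)^k-1$, then $t(q,e)\leq k$.}

\bs
For $e_1=1$, this would make every base about as good as base 2, where the
binary expansion of $e$ is already a vanishing sum of weight at most
$\log_2(e+1)$. The conjecture is false, however. In (2.2) we give a number
$e<2^{54}-1$, prime to $59\cdot 60$, all of whose positive multiples have
digit sum at least 60 in base 60.

\bs
The reason is that $q$ may act like a complex root of unity of one order
modulo one factor of $e$, and like a root of unity of another order modulo
another factor. Each factor then imposes its own divisibility condition on
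the small weights, and these conditions multiply. To measure the effect, call
a polynomial {\it admissible} if it is a product, possibly empty, of distinct
cyclotomic polynomials $\Phi_d$ with $d>1$, and define
$$ w(N)=\max\,\{\,g(1):\ g \mbox{ admissible},\ \deg g\leq N\,\}.
\leqno (1.2) $$
For $N=1,\dots,7$, the values are $2,3,6,6,12,15,30$. Our results say that
the largest values of $t$ are governed by this function. When $e_1$ is large,
the answer is exact.

\bs
\nt {\bf Theorem 1.3.} {\it Let $\kappa>2$ be a real number which is not an
integer, and let $N=\lfloor\kappa\rfloor-1$. If $e_1$ is sufficiently large
in terms of $\kappa$, then $e\leq e_1^{\kappa}$ implies $t(q,e)\leq w(N)$.
For every sufficiently large $e_1$ prime to $w(N)$, equality holds for some
pair $(q,e)$ with $e\leq e_1^{\kappa}$.}

\bs
Thus, for large $e_1$, the pattern of the standard example persists while
$\kappa<4$, and breaks down as soon as $\kappa>4$. The next theorem makes no
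assumption on $e_1$.

\bs
\nt {\bf Theorem 1.4.} {\it As $t=t(q,e)\to\infty$, we have, uniformly in
$q$ and $e$,
$$ \log\frac{e}{e_1}\ \geq\ (1-o(1))\,\frac{(\log t)^2}{2\log\log t}\,
\log m(q,e). $$
For each fixed value of $e_1$, the two sides are asymptotically equal along
a suitable sequence of pairs $(q,e)$.}

\bs
\nt {\bf Corollary 1.5.} (1) {\it As $x\to\infty$,
$$ \max_{e\leq x}\ \max_q\ \log t(q,e)\ \sim\
\Bigl(\tfrac23\,\log x\,\log\log x\Bigr)^{1/3}. $$
The same holds if only pairs with a prescribed value of $e_1$ are allowed.}

\nt (2) {\it For each $k$, the numbers $t(q,e)$ with $e<(e_1+1)^k-1$ are
bounded. As $k\to\infty$, the largest of them is
$\exp\bigl((1+o(1))\sqrt{k\log k}\,\bigr)$.}

\bs
So the qualitative content of (1.1) survives: $t$ is bounded by a function
of $k$ alone. Its logarithm grows like that of Landau's function, the
largest order of a permutation of $k$ letters [La].

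\bs
Let us compare these bounds with earlier ones. Jacob and K\"ulshammer [JK]
proved that $m(q,e)\leq\lceil e/{\rm ord}_e(q)\rceil$, and studied the pairs
for which $m(q,e)$ is comparable to $e$. For a prime modulus $p$ and
$q\not\equiv 1\pmod p$, Konyagin's work on Waring's problem [Ko] gives
$m(q,p)=O_{\ve}((\log p)^{2+\ve})$. By (1.5)(1), no power of the logarithm
will do for composite moduli. We do not decide whether (1.1) holds for prime
moduli.

\bs
From Konyagin's method (see also [KS]) we take the use of a short polynomial
relation, found by the pigeonhole principle, to study the fractional parts of
$aq^j/e$. We combine it with a multiplicative form of the self-correction of
polynomials along random lines (see [BF]). Together, these show that an
additive character which is nearly constant on most powers of $q$ is nearly
constant on all of them. Such characters cannot be treated as error terms.
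We show instead that they are all governed by one admissible polynomial, and
then use Fej\'er kernels to make their contributions nonnegative.

\bs
The examples are constructed in \S2. All the upper bounds come from a single
result, the Weight Theorem 3.1, which is applied in \S\S3--4 and proved in
\S\S5--6. The only nonelementary tool is the Prime Number Theorem, used in
\S4.

\section{A Family of Examples}

Recall that $\Phi_d(1)=r$ if $d>1$ is a power of a prime $r$, and
$\Phi_d(1)=1$ for all other $d>1$. The maximum in (1.2) is therefore attained
by a polynomial involving only prime powers $d$. Every nonconstant polynomial
of this kind yields pairs $(q,e)$ for which $m$ can be computed.

\bs
\nt {\bf Theorem 2.1.} {\it Let $g=\prod_{d\in D}\Phi_d$, where $D$ is a
nonempty finite set of prime powers $d>1$, and let $N=\deg g$. Let $a\geq 1$
be prime to $g(1)$, and put $u=a\,g(1)$ and $e=a\,g(u)$. There is an integer
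$q$ prime to $e$, with $1<q<e$, such that
$$ q\equiv 1 \pmod a,\qquad q\equiv u \pmod{g(u)}. $$
For this pair, $e_1=a$, $\,t(q,e)=g(1)$, and $e/e_1\leq (m(q,e)+1)^N$.}

\bs
\nt {\bf Proof.} Since $g(0)=1$, the number $g(u)$ is prime to $u$, and hence
to $a$. So the two congruences have a solution $q$ modulo $e$, and it is
prime to $e$. It is not congruent to $1$, as $1<u<g(u)$. Since $g(1)$ divides
$u$, we have $\gcd(g(u),u-1)=\gcd(g(1),u-1)=1$. Therefore $e_1=a$. The
coefficients of $g$ are nonnegative, so $a\,g(q)\equiv 0\pmod e$ is a
vanishing sum of weight $u$.

\ms
Suppose there is a shorter one. Then $e\,|\,f(q)$ for some $f\in\Z[X]$ with
nonnegative coefficients and $0<f(1)<u$. Fix $d=r^i\in D$, so that
$\Phi_d=\sum_{j=0}^{r-1}X^{jd/r}$. Modulo $\Phi_d$, each monomial is
congruent to a polynomial of degree $<\varphi(d)$ with coefficients in
$\{0,\pm1\}$. Hence the remainder $f_d$ of $f$ modulo $\Phi_d$ has
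coefficients of absolute value at most $u-1$, and
$$ |f_d(u)|\leq u^{\varphi(d)}-1<\Phi_d(u). $$
But $\Phi_d(u)$ divides $f(u)$, and so it divides $f_d(u)$. Thus $f_d(u)=0$.
This forces $f_d=0$, since otherwise the lowest nonzero coefficient of $f_d$
would be a multiple of $u$.

\ms
It follows that $g$ divides $f$ in $\Z[X]$, so $g(1)\,|\,f(1)$. Also
$a\,|\,f(1)$. Hence $u\,|\,f(1)$, a contradiction. We conclude that
$m(q,e)=u$. Finally, $g(u)\leq (u+1)^N$, because the roots of $g$ lie on the
unit circle. \qed

\bs
\nt {\bf Example 2.2.} Take $a=1$ and $D=\{2,3,4,5\}$. Then $q=60$, and
$$ e=61\cdot 3661\cdot 3601\cdot 13179661<1.1\cdot 10^{16}<2^{54}-1. $$
Conjecture 1.1 predicts $m(60,e)\leq 54$, whereas $m(60,e)=60$.

\bs
\nt {\bf Example 2.3.} {\it The conjecture already fails for $k=5$.} Take
$D=\{2,3\}$, and let $a\geq 215$ be prime to 6. Then $e_1=a$ and $t=6$,
although
$$ e=216a^4+72a^3+12a^2+a<(a+1)^5-1. $$

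\section{The Case of Large $e_1$}

It costs nothing to prove the upper bounds in a wider setting. From now on,
$A$ is a nonzero finite commutative ring which is generated, as a ring, by a
unit $q$. We write
$$ H=\langle q\rangle,\qquad e=|A|,\qquad e_1=|A/(q-1)A|,\qquad
\lambda=\lfloor\log_2e\rfloor+1. $$
Thus $\lambda\geq 2$ and $2^{\lambda}>e$, and $H$ spans $A$ additively. A
{\it weight} is a positive integer $n$ such that $0$ is a sum of $n$ elements
of $H$. For $A=\Z/e\Z$, this agrees with the notation of \S1.

\bs
\nt {\bf Weight Theorem 3.1.} {\it For every real number
$n_0\geq(2\lambda)^{34}$, there is an admissible polynomial $g$ such that}

\ms
(1) $\bigl(n_0/(2\lambda)^{16}\bigr)^{\deg g}\leq e/e_1$, {\it and}

\ms
(2) {\it every multiple $n\geq n_0$ of $e_1\,g(1)$ is a weight.}

\bs
We have made no effort to lower the exponents 34 and 16. What matters is that
$n_0$ occurs to the first power inside the parentheses in (1), just as $m$
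does in (2.1). We defer the proof to \S5 and turn to the consequences.

\bs
\nt {\bf Proof of (1.3).} If $e\leq e_1^{\kappa}$, then
$\lambda=O_{\kappa}(\log e_1)$. For large $e_1$ we may therefore apply (3.1)
with $n_0=e_1$. Part (1) gives $(1-o(1))\deg g\leq\kappa-1$. Since
$\kappa-1<N+1$, we get $\deg g\leq N$ for large $e_1$. By part (2),
$e_1\,g(1)$ is a weight, so $t\leq g(1)\leq w(N)$.

\ms
For the last assertion, apply (2.1) with $a=e_1$ to a polynomial $g$
attaining the maximum in (1.2). The resulting pair has $t=w(N)$ and
$$ e\leq e_1\,(w(N)e_1+1)^N. $$
Since $N+1<\kappa$, this is at most $e_1^{\kappa}$ for large $e_1$. \qed

\section{The Case of Arbitrary $e_1$}

Here the degree of $g$ is unbounded, so we need the rate of growth of $w(N)$.
The calculation is the one familiar from Landau's function [La].

\bs
\nt {\bf Lemma 4.1.} $\ \log w(N)\sim\sqrt{N\log N}$ {\it as} $N\to\infty$.

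\bs
\nt {\bf Proof.} Let $r$ run over the primes. By the Prime Number Theorem,
$$ \sum_{r\leq y}\log r\sim y,\qquad
\sum_{r\leq y}(r-1)\sim\frac{y^2}{2\log y}. \leqno (4.2) $$
For the lower bound, take $g=\prod_{r\leq y}\Phi_r$ with $y=c\sqrt{N\log N}$,
where $0<c<1$ is fixed. By (4.2), $\deg g\leq N$ for large $N$, and
$\log g(1)\sim y$.

\ms
For the upper bound, put $y=\sqrt{N\log N}$. If $g$ is admissible of degree
at most $N$, then
$$ \log g(1)\leq \frac{N\log y}{y}+\sum_{d}\,
\max\Bigl\{0,\ \log\Phi_d(1)-\varphi(d)\,\frac{\log y}{y}\Bigr\}, $$
where $d$ runs over all prime powers. The first term is asymptotic to $y/2$.
Since $\varphi(d)\geq d/2$, only $d<5y$ contribute to the sum when $y$ is
large. So the powers $d=r^i$ with $i\geq2$ contribute $o(y)$. The function
$(\log x)/(x-1)$ is decreasing, so for large $y$ the term belonging to a
prime $r$ is positive if $r\leq y$, and zero if $r\geq y+2$. By (4.2), the
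primes contribute $y-y/2+o(y)$. Altogether, $\log g(1)\leq(1+o(1))y$. \qed

\bs
\nt {\bf Proof of (1.4).} Since $t\leq m$, the inequality is clear for large
$t$ if $\log(e/e_1)>(\log m)^3$. Assume the contrary. As $e_1\leq m$, we then
have $\lambda=O((\log m)^3)$. So (3.1) applies with $n_0=m/2$ once $t$ is
large. Let $g$ be the polynomial it provides, and let $N=\deg g$. By
(3.1)(1),
$$ \log(e/e_1)\geq(1-o(1))\,N\log m. \leqno (4.3) $$
If $g(1)\leq t/2$, the interval $[m/2,\,m)$ contains a multiple of
$e_1\,g(1)$. By (3.1)(2) this is a weight, contrary to the minimality of $m$.
Hence $w(N)>t/2$. By (4.1), this means that
$$ N\geq(1-o(1))\,\frac{(\log t)^2}{2\log\log t}, $$
and (4.3) gives the desired inequality.

\ms
Now fix $a\geq1$, and apply (2.1) with $D$ the set of primes $r\leq y$ not
dividing $a$. As $y\to\infty$, the resulting pairs have $e_1=a$, and by (4.2),
$$ \log t\sim\log m\sim y,\qquad
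\log(e/e_1)\leq(1+o(1))\,\frac{y^3}{2\log y}. \leqno (4.4) $$
So the inequality is asymptotically an equality for these pairs. \qed

\bs
\nt {\bf Proof of (1.5).} (1) Let $e\leq x$. Since $m\geq t$, Theorem 1.4
gives
$$ \frac{(\log t)^3}{2\log\log t}\leq(1+o(1))\log x $$
as $t\to\infty$. Solving for $\log t$ gives the upper bound. For the lower
bound, use the pairs in (4.4) with
$y=c\,(\frac23\log x\,\log\log x)^{1/3}$, where $0<c<1$ is fixed. They have
$e\leq x$ for large $x$.

\ms
(2) If $t\geq2$, then $m\geq e_1+1$, so $\log e<k\log m$. Theorem 1.4 now
gives $(\log t)^2/(2\log\log t)\leq(1+o(1))k$ as $t\to\infty$. Hence $t$ is
bounded for each $k$, and $\log t\leq(1+o(1))\sqrt{k\log k}$ as $k\to\infty$.
On the other hand, (1.3) with $\kappa=k-\frac12$ shows that the value
$w(k-2)$ is attained for $k\geq3$. We conclude by (4.1). \qed

\section{Constructing Vanishing Sums}

We return to the ring $A$ of \S3. By a {\it character} we mean an additive
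homomorphism $\chi:A\to\R/\Z$. The distance from $x\in\R/\Z$ to $0$ is
written $\|x\|$. Laurent polynomials in $X$ act on functions $y:H\to\R$ by
the rule $(Xy)(h)=y(qh)$.

\bs
An {\it $\ve$-flat triple} $(\chi,\theta,y)$ consists of a character $\chi$,
an element $\theta\in\R/\Z$ and a function $y:H\to[-\ve,\ve]$, such that
$$ \sum_{h\in H}y(h)=0,\qquad
\chi(h)\equiv\theta+y(h)\pmod 1\quad\mbox{for all } h\in H. \leqno (5.1) $$
A character is {\it $\ve$-flat} if it belongs to such a triple. We need two
facts about this notion. Both will be proved in \S6.

\bs
\nt {\bf Flatness Lemma 5.2.} {\it Let $\chi$ be a character and let
$\eta>0$. Suppose that $\|\chi(h-h')\|>\eta$ for at most $|H|^2/\lambda^2$
pairs $(h,h')\in H\times H$. Then $\chi$ is $4\lambda\eta$-flat.}

\bs
\nt {\bf Cyclotomic Lemma 5.3.} {\it Let $0<\ve<1/(2\lambda)$. There is an
admissible polynomial $g$, of degree $N\leq\lambda$, such that}

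\ms
(1) {\it $gy=0$ and $e_1\,g(1)\,\theta=0$ for every $\ve$-flat triple
$(\chi,\theta,y)$, and}

\ms
(2) $(2\lambda^3\ve)^{-N}\leq e/e_1$.

\bs
\nt {\bf Proof of (3.1).} Put $\ve_0=2^{11}\lambda^{13}/n_0$. This is less
than $1/(2\lambda)$, so (5.3) provides a polynomial $g$ for $\ve_0$. Since
$2\lambda^3\ve_0\leq(2\lambda)^{16}/n_0$, assertion (3.1)(1) holds.

\ms
Let $n\geq n_0$ be a multiple of $e_1\,g(1)$. We shall write down a random
sum of $n$ elements of $H$, and show that it vanishes with positive
probability. Set
$$ s=\lambda^3,\qquad J=2^7\lambda^9,\qquad
\ve=2^{11}\lambda^{13}/n\leq\ve_0. $$
Write $n=2sJ^2M+\rho$ with integers $M$ and $0\leq\rho<2sJ^2$, and put
$L=MJ$. Since $n\geq 2sJ^2$, we have $M\geq n/(4sJ^2)$, and so
$$ 4\lambda/L\leq 16\lambda sJ/n=\ve. \leqno (5.4) $$
Let $K(X)=\sum_{|j|<J}(J-|j|)X^j$, so that $K(1)=J^2$. For $1\leq i\leq s$,
choose $h_i,h_i'\in H$ and $u_i,u_i'\in\{0,1,\dots,L-1\}$, all uniformly and
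independently. Define
$$ S_0=\rho\cdot 1+M\sum_{i=1}^sK(q)\,(h_i+h_i'),\qquad
S=S_0+\sum_{i=1}^s(u_i-u_i')(h_i-h_i'). $$
Then $S_0$ is a sum of $n$ elements of $H$. For each $i$, it contains $L$
copies of $h_i$ and $L$ copies of $h_i'$, coming from the constant term of
$K$. Passing to $S$ exchanges fewer than $L$ copies of one for copies of the
other. Thus {\it $S$ is always a sum of exactly $n$ elements of $H$.}

\ms
Let $F(x)=\bigl|L^{-1}\sum_{u=0}^{L-1}\exp(2\pi\sqrt{-1}\,ux)\bigr|^2$. Then
$0\leq F\leq1$, and $F(x)\leq(2L\|x\|)^{-2}$ for $x\neq0$. Use the
orthogonality of characters, and average over the $u_i$ and $u_i'$ first.
Taking real parts, we get
$$ e\cdot{\rm Prob}(S=0)=\sum_{\chi}{\mathbb E}\Bigl[\,
\cos\bigl(2\pi\chi(S_0)\bigr)\prod_{i=1}^sF\bigl(\chi(h_i-h_i')\bigr)\Bigr].
\leqno (5.5) $$
The character $\chi=0$ contributes 1. The others are of two kinds.

\bs
\nt {\it Case 1. $\chi$ is not $\ve$-flat.} By (5.2) and (5.4), the
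proportion of pairs with $\|\chi(h-h')\|>1/L$ exceeds $1/\lambda^2$. For
such a pair, $F(\chi(h-h'))\leq1/4$. By independence, the term of (5.5)
belonging to $\chi$ has absolute value at most
$$ \Bigl(1-\frac{3}{4\lambda^2}\Bigr)^{s}\leq\exp(-3\lambda/4)
<2^{-\lambda}<\frac{1}{|A|}. $$
All these terms together therefore have absolute value less than 1.

\bs
\nt {\it Case 2. $\chi$ belongs to an $\ve$-flat triple $(\chi,\theta,y)$.}
We claim that its term in (5.5) is nonnegative. The triple is also
$\ve_0$-flat, so $gy=0$ and $n\theta=0$ by (5.3)(1). Expand $y$ in a Fourier
series on the cyclic group $H$:
$$ y(q^j)=\sum_{\zeta}c_{\zeta}\,\zeta^j,\qquad |c_{\zeta}|\leq\ve. $$
Since $gy=0$, only roots $\zeta$ of $g$ occur, and there are at most
$\lambda$ of them. The order $d>1$ of such a root satisfies
$\sqrt{d/2}\leq\varphi(d)\leq\lambda$. As $|1-\zeta|\geq4/d$, it follows that
$$ 0\leq K(\zeta)=\frac{|1-\zeta^J|^2}{|1-\zeta|^2}\leq\frac{d^2}{4}
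\leq\lambda^4. $$
Consequently $|(Ky)(h)|\leq\lambda^5\ve$ for all $h\in H$. By (5.1),
$$ \chi(S_0)\equiv n\theta+\rho\,y(1)
+M\sum_{i=1}^s\bigl((Ky)(h_i)+(Ky)(h_i')\bigr)\pmod 1. $$
Using $n\theta=0$ and $2sM\leq n/J^2$, we obtain
$$ \|\chi(S_0)\|\leq 2sJ^2\ve+\frac{n}{J^2}\,\lambda^5\ve
=\frac{2^{26}\lambda^{34}}{n}+\frac18<\frac14. $$
So the cosine in (5.5) is positive for every choice of the $h_i$ and $h_i'$,
which proves the claim.

\bs
The two cases show that the right side of (5.5) is positive. Hence $S=0$ for
some choice of the random variables, and $n$ is a weight. \qed

\section{Flat Characters}

It remains to prove (5.2) and (5.3). Both rest on the following consequence
of the pigeonhole principle.

\bs
\nt {\bf Lemma 6.1.} {\it For each $h\in H$, there is a polynomial
$P_h=\sum_{i=0}^{\lambda}p_iX^i\in\Z[X]$ such that}
$$ P_h(h)=0\ \mbox{ in } A,\qquad P_h(1)=0\ \mbox{ in } \Z,\qquad
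p_0=\pm1,\qquad \sum_i|p_i|\leq2\lambda. $$

\nt {\bf Proof.} Since $2^{\lambda}>|A|$, two of the sums $\sum_{i\in I}h^i$,
for $I\subseteq\{0,\dots,\lambda-1\}$, coincide. So $h$ is a root of a nonzero
polynomial of degree less than $\lambda$ with coefficients in $\{0,\pm1\}$.
As $h$ is a unit, we may divide by a power of $X$ to make the constant term
nonzero. Now multiply by $1-X$. \qed

\bs
\nt {\bf Proof of (5.2).} By averaging, there is an $h'\in H$ such that, with
$\theta_0=\chi(h')$, the set
$$ B=\{h\in H:\ \|\chi(h)-\theta_0\|>\eta\} $$
has at most $|H|/\lambda^2$ elements. Let $v\in H$ be arbitrary. Since $H$ is
cyclic, each fiber of the map $h\mapsto vh^i$ has at most $i$ elements. So
the number of $h\in H$ for which one of $vh,vh^2,\dots,vh^{\lambda}$ lies in
$B$ is at most
$$ \frac{\lambda(\lambda+1)}{2}\,|B|<|H|. $$
Choose an $h$ for which none of them lies in $B$, and take $P_h$ as in (6.1).
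From $P_h(h)=0$ and $P_h(1)=0$ we get
$$ \sum_{i=0}^{\lambda}p_i\,\bigl(\chi(vh^i)-\theta_0\bigr)=0. $$
Since $p_0=\pm1$, this gives $\|\chi(v)-\theta_0\|\leq2\lambda\eta$.

\ms
Thus $\chi\equiv\theta_0+y_0$ on all of $H$, for a real function $y_0$ with
$|y_0|\leq2\lambda\eta$. Subtracting the mean of $y_0$ from $y_0$, and adding
it to $\theta_0$, we obtain a $4\lambda\eta$-flat triple. \qed

\bs
\nt {\bf Proof of (5.3).} Consider the ideal of all $f\in\Q[X]$ such that
$fy=0$ for every $\ve$-flat triple $(\chi,\theta,y)$. By (5.1), it contains
$1+X+\cdots+X^{|H|-1}$. Its monic generator $g$ is therefore admissible. The
ideal also contains $P_q$. Indeed, for each $h\in H$,
$$ (P_q\,y)(h)\equiv\chi\bigl(hP_q(q)\bigr)-P_q(1)\,\theta\equiv0\pmod 1, $$
while $|(P_q\,y)(h)|\leq2\lambda\ve<1$. Hence $N=\deg g\leq\lambda$.

\ms
To complete the proof of (1), take an $\ve$-flat triple, and define a
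character $\psi$ by $\psi(x)=\chi(g(q)x)$. Since $gy=0$, we have
$\psi(h)=g(1)\theta$ for all $h\in H$. As $H$ spans $A$, it follows that
$\psi$ vanishes on $(q-1)A$. This subgroup has index $e_1$, so $e_1\psi=0$.
In particular, $e_1\,g(1)\,\theta=0$.

\ms
For (2), we may assume that $N\geq1$. Write $g=\prod_{d\in D}\Phi_d$, where
$|D|\leq N$. {\it We first find one small function whose annihilator is
generated by $g$.} For each $d\in D$, the definition of $g$ provides an
$\ve$-flat triple $(\chi_d,\theta_d,y_d)$ with $(g/\Phi_d)\,y_d\neq0$.
Consider the combinations
$$ y=\sum_{d\in D}c_d\,y_d,\qquad \chi=\sum_{d\in D}c_d\,\chi_d,\qquad
c_d\in\{0,1,\dots,N\}. $$
Given $d$ and the other coefficients, at most one value of $c_d$ makes
$(g/\Phi_d)\,y=0$. Since $|D|<N+1$, some choice of the coefficients has
$(g/\Phi_d)\,y\neq0$ for all $d\in D$. For this choice, $g$ generates the
annihilator of $y$ in $\Q[X]$. As $g(1)\neq0$, it also generates the
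annihilator of $z=(X-1)y$. Moreover,
$$ |z(h)|\leq2N^2\ve,\qquad z(h)\equiv\chi\bigl((q-1)h\bigr)\pmod 1
\leqno (6.2) $$
for all $h\in H$. In particular, the values of $z$ are rational.

\ms
{\it The matrix $Z=\bigl(z(q^{i+j})\bigr)_{0\leq i,j<N}$ is nonsingular.}
Otherwise, a rational vector in its kernel gives a nonzero $f\in\Q[X]$, of
degree less than $N$, such that $fz$ vanishes at $1,q,\dots,q^{N-1}$. But
$fz$ is annihilated by the monic polynomial $g$ of degree $N$, so it vanishes
on all of $H$. Then $g$ divides $f$, which is impossible.

\ms
Identify $\Z^N$ with the integer polynomials of degree less than $N$, and let
$\Lambda$ be the kernel of the homomorphism
$$ \Z^N\longrightarrow(q-1)A,\qquad f\longmapsto(q-1)f(q). $$
Its index in $\Z^N$ is at most $|(q-1)A|=e/e_1$. By the congruence in (6.2),
$Z\Lambda$ is a sublattice of $\Z^N$, so its covolume is at least 1. Using
Hadamard's inequality and the bound in (6.2), we arrive at
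$$ 1\leq|\det Z|\cdot[\Z^N:\Lambda]\leq\bigl(2N^{5/2}\ve\bigr)^N\,
\frac{e}{e_1}\leq\bigl(2\lambda^3\ve\bigr)^N\,\frac{e}{e_1}. $$
This is (2). \qed

\end{document}
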